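# Universal approximation at every depth using hypercomplex-valued neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a hypercomplex-valued neural network, each neuron carries a vector and the weights act through the multiplication of an algebra, such as the quaternions. The activation functions that give universal approximation have been classified over the real and the complex numbers. For other algebras, the available theorems give sufficient conditions for special activation functions. We solve the classification problem for continuous activation functions, for every finite-dimensional real algebra and every fixed depth. More generally, the weights may range over any linear space of $d\times d$ matrices. For one hidden layer, the obstruction is a power of a differential operator given by the multiplication table. For the quaternions, we list all non-universal activation functions at all depths. In contrast to the real and complex cases, the least depth needed for universality can be any positive integer, and its largest finite value in dimension $d$ is $d^{2+o(1)}$. Finally, a smooth activation function that is universal at some depth attains the optimal approximation rate for $C^k$-functions at that same depth.

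## 1 Introduction

Colour values, rotations and polarized signals come in small groups of numbers that belong together. Networks over the quaternions, Clifford algebras and other hypercomplex systems process such a group in a single neuron, and they have been applied to images, sound and robot control [13, 16]. Over an algebra of dimension $d$, a weight has $d$ real parameters, whereas an unrestricted block has $d^2$. The activation function, on the other hand, may be any map $\mathbb R^d\to\mathbb R^d$. A basic question is which activation functions make up for the missing weights.

Two cases are understood. Real networks of a fixed depth are universal exactly when the activation function is not a polynomial [10]. Complex networks with one hidden layer are universal exactly when it is not polyharmonic. With two or more hidden layers, the continuous exceptions are the polynomials, the holomorphic functions and the antiholomorphic functions [17]. To our knowledge, no such classification was known even for shallow quaternion networks.

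We give a necessary and sufficient condition for all algebras and all depths (Theorem 3.1). It depends only on the homogeneous differential equations that the activation function satisfies, and it takes the form of a recursion on vectors and subspaces in dimension $d$. Table 1 lists its main consequences.

| Result | Weights | Hidden layers | Universal if and only if |
|---|---|---|---|
| Theorem 3.1 | any matrix space | any fixed $L$ | the space $Y_L$ of Section 2 equals $\mathbb C^d$ |
| Theorem 3.2 | any algebra $A$ | $1$ | $\phi$ satisfies no system (3.1) |
| Corollary 3.3 | quaternions, octonions | $1$ | $\phi$ is not polyharmonic |
| Theorem 3.4 | quaternions | any $L\ge2$ | $\phi$ is not a polynomial, and not (anti)holomorphic for any right complex structure |
| Theorem 4.1 | any matrix space | sufficiently many | $\phi$ is not a polynomial, and products of weights and Jacobians of some fixed length span all matrices |

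*Table 1: The classification results for a continuous activation function $\phi$.*

Over $\mathbb R$ and $\mathbb C$, a third hidden layer never affects universality. Section 4 shows that in general every additional layer can matter. Section 5 derives optimal approximation rates.

### 1.1 Related work

**Real and complex networks.** Extracting polynomials by differentiating with respect to the weights is the method of Leshno, Lin, Pinkus and Schocken [10]. Mhaskar [11] used it to obtain optimal rates. The complex counterparts are due to Voigtlaender [17] for universality and to Geuchen and Voigtlaender [5] for rates. Pinkus [15] studied translation- and dilation-invariant spaces through homogeneous differential operators; Lemma A.1 is a vector-valued form of that principle. Multivariate activation functions with unrestricted weights appear in [14]. The papers [6, 7, 8] allow the depth to grow with the accuracy, whereas we keep it fixed. As in [6, 7], we pass information through a layer by linearizing the activation function.

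**Hypercomplex networks.** Density theorems for particular activation functions were proved for the quaternions in [1] and for Clifford algebras in [2]. The most general result we know is that of Valle, Vital and Vieira [16]. It concerns shallow networks with a *split* activation function, which applies one real function to each coordinate. It assumes that every coordinate of the product is a nondegenerate bilinear form. For algebra-valued output weights, Corollary 3.3(c) replaces this by a necessary and sufficient condition. Our other results do not require a split activation function.

**Algebraic tools.** Lemma A.2 is a form of the Nullstellensatz with nilpotents [4], which is closely related to the Ehrenpreis–Palamodov fundamental principle. We include a short proof. The general bound on the depth uses the quantum Wielandt inequality of Michałek and Shitov [12].

## 2 Preliminaries

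**Networks.** Fix a linear space $\mathcal W\subseteq\mathbb R^{d\times d}$ of admissible weights and a continuous map $\phi:\mathbb R^d\to\mathbb R^d$. An input is a matrix $z\in\mathbb R^{d\times n}$ with columns $z_1,\dots,z_n$. Networks with $L$ hidden layers of arbitrary width compute the functions in $\mathcal N_L^n$, where

$$
\mathcal N_0^n=\Big\{b+\sum_{j=1}^n w_jz_j\Big\},\qquad
\mathcal N_{L+1}^n=\Big\{b+\sum_{i=1}^m w_i\,\phi(g_i):\ m\in\mathbb N,\ g_i\in\mathcal N_L^n\Big\},
$$

with weights in $\mathcal W$ and biases $b\in\mathbb R^d$. We call $\phi$ *universal at depth $L$* if, for every $n$, the space $\mathcal N_L^n$ is dense in $C(\mathbb R^{d\times n};\mathbb R^d)$. Density and closures always refer to locally uniform convergence.

**Algebras.** An algebra $A$ is $\mathbb R^d$ with a bilinear product, not necessarily associative or unital. Networks over $A$ correspond to $\mathcal W=\{x\mapsto ax:a\in A\}$. With $e_1,\dots,e_d$ the standard basis, the *paratrophic determinant* of $A$ is the following homogeneous polynomial in a linear functional $\xi$:

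$$
P_A(\xi)=\det\big(\xi(e_ie_j)\big)_{i,j=1}^d .
$$

An associative unital algebra is a Frobenius algebra exactly when $P_A\not\equiv0$; see [9, §16].

**Equations and solutions.** Write $V=\mathbb C^d$ for column vectors and $V^*$ for row vectors. Let $f$ be a continuous $V$-valued function of several real variables. An *equation of $f$ of order $k$* is a row $q=(q_1,\dots,q_d)$ of homogeneous complex polynomials of degree $k$ such that

$$
q(\partial)f:=\sum_i q_i(\partial)f_i=0
$$

in the sense of distributions. An equation of a set of functions is an equation of all its elements. Equations are preserved by translations, dilations and locally uniform limits.

A *solution* is a continuous map $\psi:\mathbb R^d\to V$ that satisfies every equation of $\phi$. For $\xi\in V^*$, put

$$
\mathcal E_\xi=\{p:\ p\text{ is a }V\text{-valued polynomial and }p(x)e^{\xi x}\text{ is a solution}\}.
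$$

This space is stable under differentiation and under complex translations. We write $D^rp(x)[v_1,\dots,v_r]$ for the $r$-th derivative in the directions $v_1,\dots,v_r$.

**Jacobian spaces.** Let $\mathcal D$ be the space of matrices $M\in\mathbb C^{d\times d}$ for which $x\mapsto Mx$ is a solution. Equivalently, $\mathcal D$ is cut out by the first-order equations of $\phi$. It contains the Jacobian matrices of every smooth solution. If $\phi$ is $C^1$, it is spanned by the matrices $D\phi(x)$.

A product of spaces will mean the complex span of the products of their elements. Define

$$
J_0=\operatorname{span}_{\mathbb C}\mathcal W,\qquad J_{L+1}=\mathcal W\,\mathcal D\,J_L .
$$

**The spaces $Y_L$.** We define sets $\Sigma_L$ of pairs $(v,N)$, where $v\in V$ and $N\subseteq V^*$ is a subspace. Informally, such a pair says that all frequencies in $N$ can be produced in the output direction $v$.

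Let $\Sigma_0=\{(v,\{0\}):v\in V\}$. Let $\Sigma_{L+1}$ consist of $\Sigma_0$ and all pairs

$$
\big(\,w\,D^rp(0)[v_1,\dots,v_r],\ \ \xi J_L+N_1+\dots+N_r\,\big), \tag{2.1}
$$

where $w\in\mathcal W$, $\xi\in V^*$, $p\in\mathcal E_\xi$, $r\ge0$ and $(v_i,N_i)\in\Sigma_L$. Finally, set

$$
Y_L=\operatorname{span}\{v:\ (v,V^*)\in\Sigma_L\}.
$$

If omitting some $N_i$ does not change the sum in (2.1), the index $i$ can be removed by replacing $p$ with $\partial_{v_i}p$. Every pair (2.1) therefore has a *reduced* representation, in which no index can be removed. In a reduced representation, $r\le d$ and $N_i\not\subseteq\xi J_L$ for all $i$.

## 3 Main results

This section states the classification and outlines the arguments. Complete proofs are in Appendices B and C.

For $n\ge d$, let $\Omega=\det(\partial/\partial z_{ij})_{i,j=1}^d$ be Cayley's operator, acting on the first $d$ columns of $z$.

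**Theorem 3.1.** *For every $\mathcal W$, every continuous $\phi$ and every $L\ge1$, the following are equivalent.*

1. *$\phi$ is universal at depth $L$.*
2. *$\mathcal N_L^d$ is dense in $C(\mathbb R^{d\times d};\mathbb R^d)$.*
3. *There are no $\lambda\in V^*\setminus\{0\}$ and $R\in\mathbb N$ such that $\Omega^R(\lambda f)=0$ for all $f\in\mathcal N_L^d$.*
4. *$Y_L=V$.*

*Sketch of proof.* Any solution $pe^{\xi x}$ can replace $\phi$ without leaving the closed span of the networks. We feed it a linear map and differentiate in the directions of $r$ exponential polynomials from the previous layer. The frequencies then add as in (2.1). A network space that is not dense has a nonzero equation, and invariance under mixing of the inputs turns this equation into a power of $\Omega$. The exponential polynomials just constructed rule this out when $Y_L=V$.

Conversely, the equations of $\phi$ are determined by solutions $pe^{\xi x}$ with $\deg p$ bounded. Networks built from these solutions expand into terms indexed by $\Sigma_L$. A fixed power of $\Omega$ annihilates every term with $N\ne V^*$. ∎

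For one hidden layer, the criterion becomes a system of differential equations for $\phi$.

**Theorem 3.2.** *Over an algebra $A$, a continuous $\phi$ fails to be universal at depth one if and only if there are a nonzero linear functional $\lambda:A\to\mathbb R$ and $R\in\mathbb N$ with*

$$
P_A(\partial)^R\,\lambda(a\phi)=0\qquad\text{for all }a\in A. \tag{3.1}
$$

For $A=\mathbb R$ the operator $P_A(\partial)$ is $d/dx$, and for $A=\mathbb C$ it is $-\Delta$. This gives the conditions of [10] and [17]. As usual, $\phi$ is called polyharmonic if $\Delta^R\phi=0$ for some $R$.

**Corollary 3.3.**

- *(a) Over the quaternions and over the octonions, $\phi$ is universal at depth one if and only if it is not polyharmonic.*
- *(b) A unital algebra admits an activation function that is universal at depth one if and only if $P_A\not\equiv0$. Among associative unital algebras, these are exactly the Frobenius algebras.*
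- *(c) Let $\phi(x)=(\sigma(x_1),\dots,\sigma(x_d))$ with $\sigma$ continuous and not a polynomial. Let $I$ be the set of indices $i$ for which the form $(a,b)\mapsto(ab)_i$ is nondegenerate. Then $\phi$ is universal at depth one if and only if $A=\sum_{i\in I}Ae_i$.*

For each quaternion $u$ with $u^2=-1$, right multiplication by $u$ identifies $\mathbb H$ with $\mathbb C^2$. We call $\phi$ *$u$-holomorphic* if $\partial_{hu}\phi=(\partial_h\phi)u$ for all $h\in\mathbb H$, and *$u$-antiholomorphic* if $\partial_{hu}\phi=-(\partial_h\phi)u$ for all $h\in\mathbb H$.

**Theorem 3.4.** *Let $L\ge2$. A continuous $\phi:\mathbb H\to\mathbb H$ is universal at depth $L$ if and only if it is not a polynomial in the four real coordinates and there is no $u$ for which it is $u$-holomorphic or $u$-antiholomorphic.*

*Sketch of proof.* The space $J_1$ is spanned by the maps $x\mapsto axs$, where $a\in\mathbb H$ and $s$ lies in a real subspace $S\subseteq\mathbb H$. A case distinction on $\dim S$ shows that, outside the listed exceptions, $\xi J_1=V^*$ whenever $\xi\neq0$ and $\mathcal E_\xi\ne0$. ∎

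## 4 The minimal depth and optimality of its bounds

Let $L^*$ be the least depth at which $\phi$ is universal. Let $\ell\ge0$ be the least integer with $J_\ell=\mathbb C^{d\times d}$. Either number may be infinite. The statements of this section are proved in Appendix D.

**Theorem 4.1.** *The depth $L^*$ is finite if and only if $\phi$ is not a polynomial and $\ell$ is finite. In that case $\phi$ is universal at every depth $L\ge L^*$, and*

$$
\ell\le L^*\le 2\ell+1,\qquad L^*\le 4d^2(6+\log_2d)+5 .
$$

*Sketch of proof.* The first $\ell$ layers supply an arbitrary linear input. One layer applies a non-polynomial solution. The last $\ell$ layers move the result into an arbitrary output direction. ∎

Both bounds in terms of $\ell$ are attained, and the bound in terms of $d$ is sharp up to a factor $O(\log d)$.

**Proposition 4.2.** *Let $d\ge2$, and let $A=\mathbb R^d$ carry the coordinatewise product.*

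- *(a) There are real-analytic activation functions with $L^*=\ell=d-1$, and others with $L^*=\ell=(d-1)^2+1$.*
- *(b) There is a real-analytic activation function with $\ell=d-1$ and $L^*=2\ell+1$.*
- *(c) For $d=3$, the maps $(e^{x_1+x_2},e^{x_2+x_3},x_1x_2)$ and $(e^{x_1+x_2},e^{x_2+x_3},x_1^2+x_2^2)$ have the same spaces $J_L$. Only the first is universal at depth two.*

Part (c) shows why (2.1) has to include higher derivatives of $p$.

## 5 Approximation rates

All objects of Section 2 can also be formed from the equations that $\phi$ satisfies on a nonempty open set $U\subseteq\mathbb R^d$. We denote the resulting version of $Y_L$ by $Y_L(U)$. Let $I_n=[-1,1]^{d\times n}$.

**Theorem 5.1.** *Let $d,n,k,L\in\mathbb N$. There is a constant $c=c(d,n,k,L)$ with the following property. Suppose that $\phi$ is $C^\infty$ on $U$ and that $Y_L(U)=V$. Then for every $m\in\mathbb N$ there are networks $h_i\in\mathcal N_L^n$ and bounded linear functionals $a_i$ on $C(I_n;\mathbb R^d)$ such that*

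$$
\Big\|f-\sum_i a_i(f)\,h_i\Big\|_{L^\infty(I_n)}\le c\,m^{-k/(dn)}\,\|f\|_{C^k(I_n)}
\qquad\text{for all }f\in C^k(I_n;\mathbb R^d).
$$

*Together, the $h_i$ have at most $m$ hidden neurons and at most $cm$ nonzero weights.*

*Sketch of proof.* The construction behind Theorem 3.1 needs at most $d^2+d$ incoming connections per neuron after the first hidden layer. Hence the Taylor polynomials of networks of bounded size span all polynomials. Choosing a basis and shrinking the input reproduces all polynomials of degree $M$, to any accuracy, with $O(M^{dn})$ neurons. Appendix E gives the details. ∎

By Theorem 3.1, this applies to every smooth $\phi$ that is universal at depth $L$. Over the quaternions and octonions, it applies with $L=1$ whenever $\phi$ is smooth and not polyharmonic on some open set.

The rate is optimal for continuous parameter selection. Any method that selects $m$ real parameters continuously has worst-case error at least $c'm^{-k/(dn)}$ on the unit ball of $C^k(I_n)$; see [3, Theorem 4.2], and [5, Appendix E.1] for the $C^k$ version.

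## 6 Limitations

We assume that $\phi$ is continuous, whereas [10, 17] also treat certain discontinuous functions. The biases range over all of $\mathbb R^d$, so equivariant architectures with tied biases are not covered. The weights in our constructions can be very large, and we do not address training.

The criterion decides the density of $\mathcal N_L^n$ for every $n\ge d$. For a single $n<d$ it is sufficient but need not be necessary. For example, let $d\ge2$, let $\mathcal W$ consist of the scalar matrices, and let $\phi$ have no nonzero equation. Then $Y_1=0$, although $\mathcal N_1^1$ is dense by Lemma A.1.

## 7 Conclusion

At any fixed depth, universality is determined by the weight space and the homogeneous differential equations of the activation function. Polynomiality, polyharmonicity and holomorphy are instances of one obstruction, namely a power of Cayley's operator. The depth needed to remove this obstruction can grow quadratically with the dimension of a neuron. Once it is removed, smooth activation functions give the optimal rate for $C^k$-functions without further layers.

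## A Prerequisites on invariant spaces and their equations

A complex subspace of $C(\mathbb R^N;V)$ is *invariant* if it is stable under $f\mapsto f(t\,\cdot+b)$ for all $t>0$ and $b\in\mathbb R^N$. We identify an entire function with its restriction to the real points.

**Lemma A.1.** *Let $X$ be an invariant space that is closed or consists of polynomials. If a smooth function $g$ satisfies all equations of $X$, then every Taylor polynomial of $g$, at any point, belongs to $X$.*

*Proof.* The smooth elements are dense in $X$. In the closed case this holds because mollifications are limits of linear combinations of translates.

Let $f\in X$ be smooth, with homogeneous Taylor terms $f_k$ at $0$. Then

$$
t^{-k}\Big(f(t\,\cdot)-\sum_{j<k}t^jf_j\Big)\to f_k\qquad(t\downarrow0),
$$

so $f_k\in X$ by induction. In the polynomial case, the limit is taken in a finite-dimensional subspace of $X$.

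Let $H$ be the space of homogeneous polynomials of degree $k$ in $X$, and let $q$ be a row of order $k$ that annihilates $H$. Then $q(\partial)f(0)=q(\partial)f_k=0$ for all smooth $f\in X$. By translation invariance and density, $q$ is an equation of $X$. Hence $q(\partial)g_k=q(\partial)g(0)=0$.

The pairing between rows of order $k$ and homogeneous $V$-valued polynomials of degree $k$ is perfect, so $g_k\in H$. Other centres follow by translation. ∎

**Lemma A.2.** *There is an integer $s\ge1$ with the following property. A homogeneous row that annihilates all functions $pe^{\xi x}$ with $\xi\in V^*$, $p\in\mathcal E_\xi$ and $\deg p\le s$ is an equation of $\phi$. The same holds for the objects formed on an open set $U$.*

*Proof.* Let $\mathcal R$ be the polynomial ring of $V^*$, and let $\mathfrak m_\xi$ be its maximal ideal at $\xi$. We first show that every finitely generated $\mathcal R$-module $Q$ satisfies

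$$
\bigcap_{\xi}\mathfrak m_\xi^{\,s}Q=0\quad\text{for some }s. \tag{A.1}
$$

By primary decomposition, we may assume that $Q$ has a single associated prime. Every zero divisor on $Q$ then acts nilpotently. By Noether normalization, $\mathcal R/\operatorname{ann}Q$ is finite over a polynomial subring $S$. Thus $Q$ is a torsion-free $S$-module with finitely many generators, say $s$. It embeds in a free $S$-module, so $\bigcap_{\mathfrak n}\mathfrak nQ=0$, where $\mathfrak n$ runs over the maximal ideals of $S$.

Each $\mathcal R$-module $Q/\mathfrak nQ$ has complex dimension at most $s$. It is the direct sum of its joint generalized eigenspaces, and the summand at $\xi$ is annihilated by $\mathfrak m_\xi^s$. Hence $\bigcap_\xi\mathfrak m_\xi^sQ\subseteq\mathfrak nQ$ for every $\mathfrak n$. This proves (A.1).

Apply (A.1) to $Q=\mathcal R^d/\mathcal M$, where $\mathcal M$ is generated by the equations of $\phi$. If a homogeneous row $q$ is not an equation, then $q\notin\mathcal M$. So $q\notin\mathcal M+\mathfrak m_\xi^s\mathcal R^d$ for some $\xi$. Choose a linear functional that vanishes on this submodule but not at $q$.

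The functional depends only on derivatives of order less than $s$ at $\xi$. It therefore has the form

$$
q'\mapsto \sum_i\big(p_i(\partial)q_i'\big)(\xi)=\big[q'(\partial)(pe^{\xi x})\big](0),\qquad \deg p<s .
$$

For $q'\in\mathcal M$, all derivatives of $q'(\partial)(pe^{\xi x})$ vanish at $0$, because $\mathcal M$ is a submodule. Thus $p\in\mathcal E_\xi$, while $q$ does not annihilate $pe^{\xi x}$. ∎

We write frequencies on $\mathbb R^{d\times n}$ as matrices $\eta\in\mathbb C^{n\times d}$ with rows $\eta_j\in V^*$, and put $E_\eta(z)=\exp\sum_j\eta_jz_j$. The symbol of $\Omega$ is $\det\eta'$, where $\eta'$ consists of the first $d$ rows of $\eta$.

**Lemma A.3.** *Let $n\ge d$. Let $X\subseteq C(\mathbb R^{d\times n};V)$ be stable under the substitutions $z\mapsto zG$ for $G\in GL_n(\mathbb R)$. If $X$ has a nonzero equation of order $R$, then $\Omega^R\lambda$ is an equation of $X$ for some $\lambda\in V^*\setminus\{0\}$.*

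*Proof.* Let $q(\eta)$ be the given equation. By the chain rule, $q(G\eta)$ is an equation for every $G\in GL_n(\mathbb R)$. Expand

$$
q(G\eta)=\sum_\alpha G^\alpha q_\alpha(\eta)
$$

in monomials of the entries of $G$. These monomials are linearly independent on $GL_n(\mathbb R)$, so every $q_\alpha$ is an equation.

Choose $\eta^*$ with $\lambda:=q(\eta^*)\ne0$. In the polynomial identity above, substitute the $n\times n$ matrix $G(\eta)=(\,\eta^*\operatorname{adj}\eta'\mid0\,)$. Since $G(\eta)\eta=(\det\eta')\,\eta^*$, we obtain

$$
(\det\eta')^R\lambda=\sum_\alpha G(\eta)^\alpha q_\alpha(\eta).
$$

The differential operator with this symbol annihilates $X$. ∎

## B Postponed proof of the universality criterion

Let $X_L$ be the closed complex span of $\mathcal N_L^n$. It is invariant and equals $\overline{\mathcal N_L^n}+i\,\overline{\mathcal N_L^n}$. Write $D_jf$ for the Jacobian of $f$ with respect to the column $z_j$, and put

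$$
\Lambda_L=\Big\{z\mapsto\sum_jM_jz_j:\ M_j\in J_L\Big\}.
$$

**Lemma B.1.**

- *(a) If $\psi$ is an entire solution, $w\in\mathcal W$ and $g_0,\dots,g_r\in X_L$, then $X_{L+1}$ contains*

$$
w\,D^r\psi(g_0)[g_1,\dots,g_r]. \tag{B.1}
$$

- *(b) $\Lambda_L\subseteq X_L$.*
- *(c) Every smooth $f\in X_L$ satisfies $D_jf(z)\in J_L$ for all $j$ and $z$.*

*Proof.* (a) The closed span of the functions $\phi(t\,\cdot+b)$ has the same equations as $\phi$. By Lemma A.1 it contains the Taylor polynomials of $\psi$, and hence $\psi$ itself.

For real-valued $g\in X_L$, continuity of $\phi$ gives $w\phi(tg+b)\in X_{L+1}$. Consequently $w\psi(g)\in X_{L+1}$.

For $g=g'+ig''$ with real-valued $g',g''\in X_L$, the entire curve $t\mapsto w\psi(g'+tg'')$ lies in $X_{L+1}$ for real $t$. By the Hahn–Banach and identity theorems, it also does so at $t=i$.

Finally, (B.1) is the mixed derivative of $w\psi(g_0+\sum_it_ig_i)$ at $t=0$.

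(b) Use induction on $L$, applying (a) with $r=0$ to the solutions $x\mapsto Mx$, $M\in\mathcal D$.

(c) The assertion is a system of first-order equations, so it passes to limits. It holds by the chain rule for networks in which $\phi$ is replaced by a mollification, since a mollification is a smooth solution. These networks converge to the original ones. ∎

### B.1 Sufficiency

Let $\mathcal P_0$ be the space of constant maps into $V$. Let $\mathcal P_{L+1}$ be spanned by the constants and the functions (B.1) with

$$
\psi\in\mathcal E_0,\qquad 0\le r\le d,\qquad g_0\in\Lambda_L,\qquad g_1,\dots,g_r\in\mathcal P_L .
$$

These are spaces of polynomials. The next proposition and its proof apply without change to the objects formed on an open set $U$.

**Proposition B.2.** *If $Y_L=V$ and $n\ge d$, then $\mathcal P_L$ contains all $V$-valued polynomials on $\mathbb R^{d\times n}$.*

*Proof.* We record three properties.

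- **(P1)** $\mathcal P_L$ is stable under translations and under $z\mapsto zG$. This follows by induction: $\Lambda_L$ is stable under $z\mapsto zG$, and translating $z$ adds a constant to $g_0$, which can be absorbed in $\psi$.
- **(P2)** Smooth elements $f\in\overline{\mathcal P_L}$ satisfy $D_jf\in J_L$. For the induction step, apply the chain rule to $w\psi(g_0+\sum_i t_ig_i)$, differentiate in $t$, and pass to limits.
- **(P3)** $\overline{\mathcal P_{L+1}}$ contains (B.1) whenever $\psi$ is an entire solution, $r\le d$, $g_0\in\Lambda_L$ and $g_1,\dots,g_r\in\overline{\mathcal P_L}$. Indeed, the Taylor polynomials of $\psi$ are solutions, since equations are homogeneous.

**Claim.** *Let $(v,N)\in\Sigma_L$, and let all rows of $\eta$ lie in $N$. Then there is a polynomial $h$ with $h(0)=v$ and $hE_\eta\in\overline{\mathcal P_L}$.*

For pairs in $\Sigma_0$, take the constant $h=v$. Assume the claim for $L$, and consider a pair $(v,N)$ with a reduced representation (2.1).

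We first show that $\xi v_i=0$ for every $i$. Since $N_i\not\subseteq\xi J_L$, there are $u\in V$ and $\nu\in N_i$ with $\xi J_Lu=0$ and $\nu u\ne0$. The induction hypothesis gives a function $h(z)e^{\nu z_1}\in\overline{\mathcal P_L}$ with $h(0)=v_i$. By (P2),

$$
D_1(\xi h)\,u+(\nu u)\,\xi h=0 .
$$

Comparing terms of highest degree gives $\xi h=0$. In particular, $\xi v_i=0$.

Now write $\eta=\eta^{(0)}+\dots+\eta^{(r)}$, where the rows of $\eta^{(0)}$ lie in $\xi J_L$ and those of $\eta^{(i)}$ lie in $N_i$. Choose $g_0\in\Lambda_L$ with $e^{\xi g_0}=E_{\eta^{(0)}}$. By induction, choose $g_i=h_iE_{\eta^{(i)}}\in\overline{\mathcal P_L}$ with $h_i(0)=v_i$.

For $\psi=pe^{\xi x}$, the function (B.1) has the form $hE_\eta$ with $h$ a polynomial. It lies in $\overline{\mathcal P_{L+1}}$ by (P3). Since all $\xi v_i$ vanish,

$$
h(0)=wD^r\psi(0)[v_1,\dots,v_r]=wD^rp(0)[v_1,\dots,v_r]=v .
$$

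This proves the claim.

Suppose that $\mathcal P_L$ misses a polynomial. By (P1) and Lemmas A.1 and A.3, some $\Omega^R\lambda$ with $\lambda\ne0$ annihilates $\overline{\mathcal P_L}$. Since $Y_L=V$, there is a pair $(v,V^*)\in\Sigma_L$ with $\lambda v\neq0$.

Apply the claim to an $\eta$ with $\det\eta'=1$. Then $\lambda h\ne0$, and

$$
\Omega^R(\lambda h\,E_\eta)=(\lambda h+\text{terms of lower degree})\,E_\eta\ne0 .
$$

This is a contradiction. ∎

### B.2 Necessity

**Proposition B.3.** *Let $s$ be as in Lemma A.2. If $\lambda\in V^*$ annihilates $Y_L$, then $\Omega^{s^L+1}(\lambda f)=0$ for all $f\in\mathcal N_L^d$.*

*Proof.* Take $n=d$. Let $\mathcal G_L$ consist of those elements of $X_L$ that are finite sums of terms $v\,\pi F$, where

- $(v,N)\in\Sigma_L$ for some $N$;
- $\pi$ is a scalar polynomial of degree at most $s^L$;
- $F$ is a scalar entire function with $D_jF(z)\in N$ for all $j$ and $z$.

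The space $\mathcal G_L$ is invariant and contains the constants. Also $\mathcal G_0=X_0$.

*Step 1: If $p\in\mathcal E_\xi$, $\deg p\le s$, $w\in\mathcal W$ and $g\in\mathcal G_L$, then $w\,p(g)e^{\xi g}\in\mathcal G_{L+1}$.*

This function lies in $X_{L+1}$ by Lemma B.1(a). Expanding $p$ at $0$ writes it as a linear combination of terms

$$
wD^rp(0)[v_1,\dots,v_r]\cdot(\pi_1\cdots\pi_r)\cdot\big(e^{\xi g}F_1\cdots F_r\big),\qquad r\le s .
$$

The middle factor has degree at most $s^{L+1}$. By Lemma B.1(c), the partial gradients of the last factor lie in $\xi J_L+N_1+\dots+N_r$. By (2.1), each term has the required form.

*Step 2: Every equation of $\mathcal G_L$ is an equation of $X_L$.*

Assume this for $L$, and let $q$ be an equation of $\mathcal G_{L+1}$ of order $k$. By density, it suffices to show that $q$ annihilates $f=w\psi(g)$, where $\psi$ is a mollification of $\phi$ and $g$ is a mollification of an element of $\mathcal N_L^d$.

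Fix a point $z^0$. Let $\tilde g$ and $\tilde\psi$ be the Taylor polynomials of degree $k$ of $g$ at $z^0$ and of $\psi$ at $g(z^0)$. The induction hypothesis and Lemma A.1 give $\tilde g\in\overline{\mathcal G_L}$. By Step 1 and continuity,

$$
w\,p(\tilde g)e^{\xi\tilde g}\in\overline{\mathcal G_{L+1}}\qquad\text{whenever }p\in\mathcal E_\xi,\ \deg p\le s .
$$

The closed span of these functions $pe^{\xi x}$ is invariant. It contains $\tilde\psi$ by Lemmas A.2 and A.1. Since $\tilde g$ is real-valued, it follows that $w\tilde\psi(\tilde g)\in\overline{\mathcal G_{L+1}}$. This function agrees with $f$ to order $k$ at $z^0$, so $q(\partial)f(z^0)=0$.

*Step 3: $\Omega^{s^L+1}\lambda$ is an equation of $\mathcal G_L$.*

Consider a term $v\pi F$. If $N=V^*$, then $\lambda v=0$. Otherwise, choose $u\in V\setminus\{0\}$ with $Nu=0$. The first-order operators with symbols $\eta_1u,\dots,\eta_du$ annihilate $F$. Hence any product of $s^L+1$ of them annihilates $\pi F$.

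The identity $(\det\eta)\,u=(\operatorname{adj}\eta)\,\eta u$ shows that $\det\eta$ lies in the ideal generated by these symbols. Therefore $\Omega^{s^L+1}(\pi F)=0$.

Steps 2 and 3 prove the proposition. ∎

### B.3 Proof of Theorem 3.1

Clearly (1) implies (2). Statement (2) implies (3), because equations pass to limits and a nonzero equation fails for some real polynomial. Proposition B.3 shows that (3) implies (4).

Assume (4). Lemma B.1(a) and (b) give $\mathcal P_L\subseteq X_L$ by induction. For $n\ge d$, Proposition B.2 and the Weierstrass theorem then show that $\mathcal N_L^n$ is dense. For $n<d$, set the last $d-n$ inputs equal to zero. ∎

## C Postponed proofs concerning algebras

We use the following fact here and in Appendix D:

$$
\text{if }\phi\text{ is not a polynomial, there is a solution }ve^{\xi x}\text{ with }v\ne0\text{ and }\xi\ne0. \tag{C.1}
$$

Indeed, a nonzero $\mathcal E_\xi$ contains a nonzero constant, since it is stable under differentiation. If $\mathcal E_\xi=0$ for all $\xi\neq0$, then Lemma A.2 makes every row of order $s+1$ an equation of $\phi$. In that case $\phi$ is a polynomial.

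### C.1 Proof of Theorem 3.2

The space $\xi J_0$ is spanned by the functionals $x\mapsto\xi(e_ix)$. It equals $V^*$ exactly when $P_A(\xi)\ne0$. Therefore

$$
Y_1=\operatorname{span}\{wp(0):\ w\in\mathcal W,\ p\in\mathcal E_\xi,\ P_A(\xi)\ne0\}. \tag{C.2}
$$

For a scalar polynomial $\pi$, we have

$$
P_A(\partial)(\pi e^{\xi x})=\big(P_A(\xi)\pi+\text{terms of lower degree}\big)e^{\xi x}. \tag{C.3}
$$

If (3.1) holds, then it holds for every solution. By (C.3), $\lambda wp=0$ whenever $p\in\mathcal E_\xi$ and $P_A(\xi)\ne0$. Hence $\lambda Y_1=0$.

Conversely, suppose that $\lambda Y_1=0$ for some $\lambda\in V^*\setminus\{0\}$. Let $p\in\mathcal E_\xi$ with $\deg p\le s$. If $P_A(\xi)\neq0$, then $\lambda wp=0$ by (C.2) and the translation invariance of $\mathcal E_\xi$. If $P_A(\xi)=0$, then $P_A(\partial)^{s+1}$ annihilates $pe^{\xi x}$ by (C.3).

Lemma A.2 now gives (3.1) with $R=s+1$. Since $P_A$ and $\phi$ are real, we may replace $\lambda$ by its real or imaginary part, one of which is nonzero.

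Thus (3.1) holds for some $\lambda$ and $R$ exactly when $Y_1\ne V$. Theorem 3.1 completes the proof. The same argument shows that $Y_1(U)\ne V$ exactly when a system (3.1) holds on $U$. ∎

### C.2 Proof of Corollary 3.3

(a) For a real functional $\xi=\langle y,\cdot\rangle$, we have $\xi(ab)=\langle y\bar b,a\rangle$ and $|y\bar b|=|y||b|$. Hence $P_A(\xi)^2=|y|^{2d}$, and so $P_A(\partial)=\pm\Delta^{d/2}$.

For real $\lambda\ne0$, we have $P_A(\lambda)\ne0$. The functionals $x\mapsto\lambda(ax)$ therefore exhaust the real dual space. Thus (3.1) says that $\phi$ is polyharmonic.

(b) If $P_A\equiv0$, then (3.1) always holds. Otherwise, let the components of $\phi$ be nonzero bump functions with disjoint compact supports. An equation must annihilate each component separately, so it is zero by the Fourier transform. Hence (3.1) fails for $a=1$.

(c) Let $e_i^*$ be the coordinate functionals. For a row $q$ of order $k$,

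$$
q(\partial)\phi=\sum_iq_i(e_i^*)\,\sigma^{(k)}(x_i).
$$

If this vanishes, differentiation in $x_i$ gives $q_i(e_i^*)=0$. So $e_ie^{x_i}$ is a solution.

Conversely, the $i$-th component of any solution depends only on $x_i$. Thus, if $p\in\mathcal E_\xi$ and $p_i\ne0$, then $\xi\in\mathbb Ce_i^*$. By (C.2), $Y_1$ is the complexification of $\sum_{i\in I}Ae_i$. ∎

### C.3 Proof of Theorem 3.4

If $\phi$ is a polynomial, the elements of $\mathcal N_L^n$ have bounded degree. If $\phi$ is $u$-holomorphic or $u$-antiholomorphic, then all elements of $J_L$ commute with right multiplication by $u$, or all of them anticommute with it. Lemma B.1(c) then excludes universality.

Now assume that none of these cases occurs. Let $ve^{\xi x}$ be as in (C.1), so that $v\xi\in\mathcal D$. We show that $\xi J_1=V^*$.

The maps $x\mapsto axs$ identify $\mathbb H\otimes_{\mathbb R}\mathbb H$ with $\operatorname{End}_{\mathbb R}(\mathbb H)$. The space $J_1=\mathcal W\mathcal D\mathcal W$ is the complexification of its real part, because $\phi$ is real. This real part is stable under left and right multiplication in the first tensor factor. These multiplications span all endomorphisms of that factor, so the real part equals $\mathbb H\otimes S$ for a real subspace $S\subseteq\mathbb H$.

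Identify $V=\mathbb H\otimes\mathbb C$ with the algebra $\mathbb C^{2\times2}$, and write $\xi(x)=\operatorname{tr}(Xx)$. Then $\xi J_1$ corresponds to the right ideal spanned by the matrices $sXa$ with $s\in S$. Let $y$ be a nonzero column of $X$. It suffices to show that $Sy$ spans $\mathbb C^2$.

Nonzero quaternions are invertible, so $s\mapsto sy$ is injective on $\mathbb H$. If $\dim S\ge3$, then $Sy$ cannot lie in a complex line, and we are done.

If $\dim S\le2$, then $S\subseteq(\mathbb R+\mathbb Ru)c$ for some quaternions $c\ne0$ and $u$ with $u^2=-1$. If $\dim S\le1$, we choose $u$ to commute with $c$. Put $u'=c^{-1}uc$. Every $M\in\mathcal D\subseteq J_1$ satisfies

$$
M(hu)=M(h)\,u'\qquad(h\in V). \tag{C.4}
$$

Our assumption on $\phi$ forces $u'\neq\pm u$. Thus $\dim S=2$ and $S=c(\mathbb R+\mathbb Ru')$.

For $M=v\xi$, equation (C.4) shows that $h\mapsto\xi(hu)$ is a multiple of $\xi$. Hence $uX$ is a multiple of $X$, and so $uy=\pm iy$. If $u'y$ were a multiple of $y$, its eigenvalue would also be $\pm i$. One of the nonzero quaternions $u'\pm u$ would then annihilate $y$, which is impossible. So $y$ and $u'y$ are independent, and $Sy$ spans $\mathbb C^2$.

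We conclude that $\mathcal Wv\subseteq Y_2$. The conjugate solution gives $\mathcal W\bar v\subseteq Y_2$, where the bar denotes complex conjugation in $V$. Hence $Y_2$ contains $\mathbb Hv'$ for a nonzero quaternion $v'$, and so $Y_2=V$. Larger depths follow from the monotonicity in Theorem 4.1. ∎

## D Postponed proofs concerning the minimal depth

### D.1 Proof of Theorem 4.1

Taking $\xi=0$, $r=1$ and $p(x)=Mx$ in (2.1) gives

$$
\mathcal W\mathcal D\,Y_L\subseteq Y_{L+1}. \tag{D.1}
$$

Suppose that $\phi$ is universal at depth $L\ge1$. Then $\phi$ is not a polynomial, and $J_L=\mathbb C^{d\times d}$ by Lemma B.1(c). Hence $\ell\le L$ and $\mathcal W\mathcal DV=V$. By (D.1), $\phi$ is also universal at depth $L+1$.

Conversely, let $\ell$ be finite and let $ve^{\xi x}$ be as in (C.1). Since $\xi J_\ell=V^*$, we have $\mathcal Wv\subseteq Y_{\ell+1}$. Applying (D.1) $\ell$ times gives

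$$
Y_{2\ell+1}\supseteq(\mathcal W\mathcal D)^\ell\,\mathcal Wv=J_\ell v=V .
$$

It remains to bound $\ell$ when $L^*$ is finite. We use the following theorem of [12]. If some power of a linear space $F'$ of complex $e\times e$ matrices is the full matrix space, then so is $F'^{\,j}$ for all $j\ge2e^2(6+\log_2e)$.

Put $F=\mathcal D\mathcal W$ and $V'=\mathcal DV$. Let $F'\subseteq\operatorname{End}(V')$ consist of the restrictions of the elements of $F$. Then

$$
F^{\ell+1}=\mathcal DJ_\ell=\operatorname{Hom}(V,V'),
$$

so $F'^{\,\ell+1}=\operatorname{End}(V')$. By [12], $F'^{\,j}=\operatorname{End}(V')$ for $j=\lceil2d^2(6+\log_2d)\rceil$. It follows that

$$
J_{j+1}=\mathcal WF'^{\,j}F=\mathcal WF'^{\,\ell+1}F=J_{\ell+2}=\mathbb C^{d\times d},
$$

where the last equality uses $\mathcal W\mathcal DV=V$. Thus $\ell\le j+1$ and $L^*\le2j+3$. ∎

### D.2 Proof of Proposition 4.2

Here $\mathcal W$ consists of the diagonal matrices. Let $B$ be the zero-one matrix with $B_{ij}=1$ exactly when $\phi_i$ depends on $x_j$. Then $J_L$ consists of the matrices supported on the nonzero entries of $B^L$.

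If $\phi$ is a finite sum of terms $pe^{\xi x}$ with distinct $\xi$, then each term is a solution, by linear independence.

(a) Let $B$ be a primitive zero-one matrix, and let $\gamma$ be the least exponent for which all entries of $B^\gamma$ are positive. Take $\phi_i(x)=\exp((Bx)_i)$. Then $\ell=\gamma$.

The $i$-th row $\xi$ of $B$ satisfies $\xi J_{\gamma-1}=V^*$. Moreover, $\mathcal E_\xi$ contains a constant vector with nonzero $i$-th entry. Hence $e_i\in Y_\gamma$ for all $i$, and $L^*=\gamma$.

The identity plus the cyclic shift has $\gamma=d-1$. Wielandt's matrix [18] has $\gamma=(d-1)^2+1$.

(b) Take $\phi(x)=Tx+e^{x_1}e_1$, where $T_{ij}=1$ for $|i-j|\le1$ and $T_{ij}=0$ otherwise. Then $\ell=d-1$.

A network of depth $L$ is an affine map plus a sum of exponentials, one for each hidden neuron, multiplied by constant vectors. An exponential from layer $t$ depends only on the first $t$ rows of $z$. Its vector is supported on the first $L-t+1$ coordinates.

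If $L\le2d-2$, only exponentials with $t\le d-1$ reach the last output coordinate. That coordinate is then affine in the last row of $z$. Hence $L^*\ge2d-1$, and Theorem 4.1 gives equality.

(c) Both maps have the same matrix $B$. For the first map, $e_1,e_2\in Y_2$ as in (a). Furthermore, $\Sigma_1$ contains

$$
(e_1,\operatorname{span}\{e_1^*,e_2^*\})\quad\text{and}\quad(e_2,\operatorname{span}\{e_2^*,e_3^*\}).
$$

Using these two pairs and $p=x_1x_2e_3\in\mathcal E_0$ in (2.1) gives $e_3\in Y_2$.

For the second map, the third output at depth two is a function of rows $1,2$ of $z$ plus a function of rows $2,3$. Such sums are annihilated by $\partial^2/\partial z_{11}\partial z_{31}$, so they are not dense. ∎

## E Postponed proof of the approximation rate

Throughout this appendix, all objects are formed from the equations of $\phi$ on $U$. By duality, $\mathcal D$ is spanned by the matrices $D\phi(x)$ with $x\in U$. Likewise, $\mathcal E_0$ is spanned by the homogeneous Taylor terms of $\phi$ at points of $U$.

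Put $K=d^2+d$ and $\mathcal T_0=\mathcal N_0^n$, and define

$$
\mathcal T_{L+1}=\Big\{b+\sum_{i=1}^{K'}w_i\phi(g_i):\ K'\le K,\ g_i\in\mathcal T_L,\ g_i(0)\in U\Big\}.
$$

Elements of $\mathcal T_L$ are smooth near $0$. They are computed by trees with at most $2K^L$ hidden neurons. Call an element *simple* if $K'\le1$ in its outermost sum, and regard all elements of $\mathcal T_0$ as simple. Let $\mathcal H_L$ be the complex span of the homogeneous Taylor terms at $0$ of the simple elements of $\mathcal T_L$.

**Lemma E.1.** *$\mathcal P_L\subseteq\mathcal H_L$ for every $L$.*

*Proof.* Every $\mathcal H_L$ contains the constants, which settles $L=0$. Assume the assertion for $L$, and consider a generator (B.1) of $\mathcal P_{L+1}$. It is linear in $\psi,g_1,\dots,g_r$ and polynomial in $g_0$. We may therefore assume that

- $\psi$ is the Taylor term of degree $a+r$ of $\phi$ at some $x\in U$, where $a\ge0$;
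- for $i\ge1$, $g_i$ is the Taylor term of degree $k_i$ of a simple $h_i\in\mathcal T_L$;
- $g_0$ is real.

The space $J_L$ has a basis of at most $d^2$ products

$$
M_\alpha=w_LD\phi(x^{(L)})w_{L-1}\cdots D\phi(x^{(1)})w_0,\qquad x^{(1)},\dots,x^{(L)}\in U .
$$

So $g_0(z)=\sum_\alpha M_\alpha\sum_jc_{\alpha j}z_j$ with real $c_{\alpha j}$. Each summand is the linear Taylor term of a network with one neuron per layer. Its biases are chosen so that the arguments of $\phi$ at $z=0$ are the points $x^{(i)}$. Hence $g_0$ is the linear Taylor term of a sum $h_0$ of at most $d^2$ simple elements, and we may arrange $h_0(0)=0$.

For small real parameters $t_i$ and $\tau_i$, the function

$$
z\mapsto w\,\phi\Big(x+\sum_{i=0}^rt_i\,h_i(\tau_iz)\Big)
$$

is a simple element of $\mathcal T_{L+1}$, because $d^2+r\le K$. Its Taylor term of degree $a+\sum_{i\ge1}k_i$ in $z$ depends smoothly on the parameters and lies in a finite-dimensional subspace of $\mathcal H_{L+1}$. The Taylor coefficients of this term with respect to the parameters therefore also lie in $\mathcal H_{L+1}$.

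The coefficient of $t_0^a\tau_0^a\prod_{i\ge1}t_i\tau_i^{k_i}$ is

$$
\frac1{a!}\,w\,D^{a+r}\phi(x)[g_0,\dots,g_0,g_1,\dots,g_r]=w\,D^r\psi(g_0)[g_1,\dots,g_r].
$$

This is the required generator. ∎

*Proof of Theorem 5.1.* By Proposition B.2 and Lemma E.1, $\mathcal H_L$ contains all polynomials when $n\ge d$. Setting inputs equal to zero gives the same conclusion for $n<d$.

Let $\Pi_M$ be the space of $\mathbb R^d$-valued polynomials of total degree at most $M$. Its dimension is $\kappa=d\binom{M+dn}{dn}$. Let $T_M$ denote the Taylor polynomial of degree $M$ at $0$. Since $\mathcal T_L$ is stable under dilations, the polynomials $T_Mg$ with $g\in\mathcal T_L$ span $\Pi_M$. Choose $g_1,\dots,g_\kappa\in\mathcal T_L$ so that the $T_Mg_i$ form a basis.

For $p\in\Pi_M$ and $0<t\le1$, write

$$
p(\cdot/t)=\sum_i\beta_i(p,t)\,T_Mg_i .
$$

The coefficients are linear in $p$ and satisfy $|\beta_i(p,t)|\le Ct^{-M}\|p\|_{L^\infty(I_n)}$. For small $t$, Taylor's theorem gives

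$$
\Big\|p-\sum_i\beta_i(p,t)\,g_i(t\,\cdot)\Big\|_{L^\infty(I_n)}\le C't\,\|p\|_{L^\infty(I_n)}, \tag{E.1}
$$

where $C$ and $C'$ do not depend on $p$ or $t$.

We use the linear form of Jackson's theorem. There are bounded linear operators $S_M:C(I_n;\mathbb R^d)\to\Pi_M$ with

$$
\|f-S_Mf\|_{L^\infty(I_n)}\le c_1(d,n,k)\,M^{-k}\|f\|_{C^k(I_n)} .
$$

See [11], or [5, Appendix C.1], where the degree is counted coordinatewise; this only changes $c_1$.

Choose $t$ so small that (E.1) holds and $C't\|S_M\|\le M^{-k}$. Put $h_i=g_i(t\,\cdot)$ and $a_i(f)=\beta_i(S_Mf,t)$. The approximation error is then at most $(c_1+1)M^{-k}\|f\|_{C^k(I_n)}$.

The networks $h_i$ have at most $2K^L\kappa\le c_2M^{dn}$ hidden neurons in total, where $c_2=c_2(d,n,L)$. Since they are trees, they have at most $n+1$ weights per hidden neuron.

For $m\ge c_2$, take the largest $M$ with $c_2M^{dn}\le m$. For $m<c_2$, use the zero network and enlarge $c$. ∎
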